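\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\ve{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\la{\lambda}
\newcommand\Om{\Omega}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\lin[2]{\mathcal L(#1;#2)}
\newcommand\pLA[1]{\textup{(LA$_{#1}$)}}
\newcommand\pLE{\textup{(LE)}}
\newcommand\cW{\textup{(W)}}
\newcommand\cCA{C_{\mathrm A}}
\newcommand\cCE{C_{\mathrm E}}
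\DeclareMathOperator{\suppo}{supp_o}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A direct proof of the $C^1$ Whitney extension theorem in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Whitney extension theorem, partitions of unity, Lipschitz mappings}
\subjclass[2020]{46G05, 46T20}

\begin{abstract}
This note concerns the theorem of M.~Johanis and L.~Zajíček \cite{JZ} (2024) which carries the $C^1$ Whitney extension theorem over to pairs of spaces $(X,Y)$ for which Lipschitz mappings can be extended and smoothly approximated.
We give a short self-contained proof in which the extension is one locally finite sum, as in Whitney's own construction, rather than a limit of successive approximations.
The same sum gives higher order smoothness on the complement of the given set, and also the Lipschitz version with a smaller constant.
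Further, it proves the extension theorems stated by M.~Jiménez-Sevilla and L.~Sánchez-González \cite{JS2} (2013) under their original assumption.
\end{abstract}

\maketitle

\section{Introduction}

We return to the problem of $C^1$-smooth extension from closed subsets of Banach spaces, studied by Mar Jiménez-Sevilla and Luis Sánchez-González in \cite{JS1}, \cite{JS2} and by Michal Johanis and Luděk Zajíček in \cite{JZ}.
Let $X$, $Y$ be normed linear spaces and $A\subset X$.
A mapping $f\colon A\to Y$ satisfies condition {\cW} with $G\colon A\to\lin XY$ if the following holds:
\begin{itemize}
\item[\cW]
$G$ is continuous, and for all $a\in A$ and $\ve>0$ the mapping $x\mapsto f(x)-G(a)[x]$ is $\ve$-Lipschitz on some neighbourhood of $a$ in $A$.
\end{itemize}
By the mean value inequality, {\cW} is necessary for the existence of a $C^1$-smooth $g$ with $g=f$ and $Dg=G$ on~$A$.
Hassler Whitney \cite{Wh} proved that it is sufficient when $X=\R^n$, $Y=\R$, and $A$ is closed.

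In infinite dimensions, real functions were extended from closed subspaces in \cite{AFK} and from closed sets in \cite{JS1}.
A vector-valued theorem was stated in \cite{JS2}.
Johanis and Zajíček found a gap in its proof, and they proved the theorem for pairs $(X,Y)$ with the Lipschitz extension property {\pLE} and the smooth approximation property \pLA k (see Definition~\ref{d:prop}).
Our aim is a simpler proof of their main results, which we obtain in the following form.

\begin{theorem}\label{t:main}
Let $k\in\N\cup\{\infty\}$ and let $(X,Y)$ be a pair of normed linear spaces with properties {\pLE} and \pLA k.
Let $A$ be a relatively closed subset of an open set $\Om\subset X$ and let $f\colon A\to Y$ satisfy {\cW} with $G$.
Then there is $g\in C^1(\Om;Y)$ which is $C^k$-smooth on $\Om\setminus A$ and satisfies $g=f$ and $Dg=G$ on $A$.

Suppose in addition that $f$ is $L$-Lipschitz and $\norm G\le M$ on $A$, and that {\pLE} and \pLA1 hold with constants $\cCE$ and $\cCA$, respectively.
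Then for every
\[
R>\max\{\cCA\cCE L,M\}
\]
such a mapping $g$ can be chosen to be $R$-Lipschitz.
\end{theorem}

This contains \cite[Theorems~1, 33, 34, 39, and~40]{JZ}.
There $Y$ is complete, and for $\cCA=\cCE=C\ge1$ and $M=L$ the Lipschitz constant is $16C^3L$ or $17C^3L$.
(For $L=M=0$ a constant extension works.)
The refined constant of \cite[Section~6]{JZ} exceeds the maximum above by more than $\cCE L+M$.

The shortest earlier proof known to us is the one in \cite{JZ}.
It develops the scheme of \cite{AFK} and \cite{JS1} and consists of the following parts:
\begin{enumerate}[(a)]
\item smooth Lipschitz partitions of unity and approximation theorems, based on \cite[Chapter~7]{HJ};
\item a ``mixing lemma'' and a main lemma, which give a smooth Lipschitz mapping whose error on $A$ is small uniformly, in the Lipschitz seminorm, and in the derivative;
\item an infinite iteration of the main lemma, which extends Lipschitz data;
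\item another gluing, which passes to general data;
\item a further smoothing on $\Om\setminus A$.
\end{enumerate}
We need only special cases of (a), and we prove them in Section~\ref{sec:prelim}.
Parts (b)--(e) are replaced by the formula
\[
g=\sum_{i\in I}\psi_ih_i\quad\text{on $\Om\setminus A$}
\]
and one estimate of this sum.
Here $h_i$ is a smooth mapping which almost agrees with $f$ on a piece of $A$, and $\{\psi_i\}$ is a partition of unity with $\sum_i\norm{D\psi_i(x)}\le\eta/\dist(x,A)$.

Whitney's partition of unity satisfies a bound of this type, and the diameters of its supports are comparable with their distances from $A$.
In infinite dimensions one cannot in general have both properties, since together they allow one to extend Lipschitz mappings with values in any Banach space.
Our observation is that the second property can be weakened.
It suffices that the supports shrink, however slowly, as they approach a point of $A$, and such partitions are easy to construct (Lemma~\ref{l:whitney}).

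Several ideas used here are known.
The shrinking condition is that of the canonical coverings of James Dugundji \cite{D}.
Bounds on the total variation of a partition of unity are central to the Lipschitz extension method of \cite{LN}, and in \cite[Theorem~4.3]{BDS} a method of this kind gives a $C^1$ extension theorem for doubling sets $A$.
A Whitney-type sum for arbitrary closed sets appears in \cite{KK}, where it gives differentiability, and continuity of the derivative on $A$ when $\dim X<\infty$.
The correction of a Taylor polynomial by a smooth mapping with a small Lipschitz constant comes from \cite{M}, \cite{AFK}, and \cite{HJ1}.
Rapidly decreasing scales are used to preserve local Lipschitz constants in \cite{DGP}.
We do not consider analyticity on the complement of $A$; for Hilbert spaces see the recent preprint \cite{Wa}.

Theorem~\ref{t:main} is proved in Section~\ref{sec:proof}.
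In Section~\ref{sec:other} we note that the same proof answers two questions from \cite[Subsection~2.5]{JZ} about the assumption used in \cite{JS2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

All spaces are real and $k\in\N\cup\{\infty\}$.
We write $U(x,r)$ for an open ball, $\lin XY$ for the space of bounded linear operators, $d_E=\dist(\cdot,E)$, and $\suppo\psi=\{x;\ \psi(x)\ne0\}$.
Derivatives are taken in the Fréchet sense.

A \emph{$C^k$-partition} on an open set $V\subset X$ is a family $\Psi=\{\psi_i\}_{i\in I}$ of $C^k$-smooth functions $V\to[0,1]$ such that $\{\suppo\psi_i\}_{i\in I}$ is locally finite in $V$ and $\sum_i\psi_i=1$.
For $x\in V$ we put
\[
I_x=\{i\in I;\ \psi_i(x)>0\},\qquad s_\Psi(x)=\sum_{i\in I}\norm{D\psi_i(x)},
\]
and we call $s_\Psi$ the \emph{slope} of $\Psi$.

We use two consequences of the product rule.
First, let $\Phi=\{\vp_j\}$ and all $\Psi_j$ be $C^k$-partitions on $V$.
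Then the functions $\vp_j\psi$, $\psi\in\Psi_j$, form a $C^k$-partition with slope at most
\begin{equation}\label{e:product}
s_\Phi+\sum_j\vp_js_{\Psi_j}.
\end{equation}
If all $\Psi_j$ are equal to $\Psi$, we denote this partition by $\Phi\Psi$; thus $s_{\Phi\Psi}\le s_\Phi+s_\Psi$.

Second, let each $h_i$ be a $C^k$-smooth $Y$-valued mapping on an open set containing the closure of $\suppo\psi_i$.
Then $g=\sum_i\psi_ih_i$ (with the terms extended by zero) belongs to $C^k(V;Y)$, and for all $x\in V$, $y\in Y$, and $T\in\lin XY$
\begin{equation}\label{e:glue}
\norm{Dg(x)-T}\le\max_{i\in I_x}\norm{Dh_i(x)-T}+\sum_{i\in I_x}\norm{D\psi_i(x)}\,\norm{h_i(x)-y}.
\end{equation}
Here we use that $\sum_iD\psi_i=0$, and that $D\psi_i(x)=0$ for $i\notin I_x$, as $\psi_i$ then has a minimum at~$x$.

\subsection{Lipschitz extension and approximation}

The following terminology is that of \cite{JZ}.

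\begin{definition}\label{d:prop}
The pair $(X,Y)$ has property {\pLE} with constant $C$ if every $L$-Lipschitz mapping from a subset of $X$ into $Y$ is the restriction of a $CL$-Lipschitz mapping $X\to Y$.
It has property \pLA k with constant $C$ if every $L$-Lipschitz mapping $U(0,1)\to Y$ is a uniform limit of $CL$-Lipschitz $C^k$-smooth mappings.
The space $X$ has \pLA k if the pair $(X,\R)$ does.
\end{definition}

By translation and scaling, $U(0,1)$ can be replaced by any open ball.
If $Y\ne\{0\}$ and $(X,Y)$ has \pLA k, then so does $X$.
Indeed, take norm-one $y\in Y$ and $y^*\in Y^*$ with $y^*(y)=1$; to approximate a real function $v$, approximate $v(\cdot)y$ and compose with $y^*$.

The three lemmas in the rest of this section are essentially known, see \cite{HJ1}, \cite[Lemma~2.2]{JS1}, and \cite[Lemma~7.85, Theorems~7.86 and~7.95]{HJ}.

\begin{lemma}\label{l:cut}
If $X$ has \pLA k, then there is $c>0$ with the following property.
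For all $E\subset X$ and $t>0$ there is a $C^k$-smooth $u\colon X\to[0,1]$ such that $u=1$ where $d_E\le t$, $u=0$ where $d_E\ge2t$, and $\norm{Du}\le c/t$.
\end{lemma}
\begin{proof}
Let $C$ be the constant from \pLA k.
Fix a $C^\infty$-smooth $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,\frac43]$ and to $0$ on $[\frac53,\infty)$, with $|\chi'|\le4$.
For $E=\emptyset$ take $u=0$.
If $E\ne\emptyset$ is bounded, take an open ball $B\supset\{d_E\le2t\}$ and a $C$-Lipschitz $h\in C^k(B)$ with $|h-d_E|\le t/3$.
Then $u=\chi(h/t)$, extended by zero, has the required values and $\norm{Du}\le4C/t$.

For a general $E$ let $u_j$, $j\ge0$, be these functions for the sets $\{x\in E;\ jt\le\norm x<(j+1)t\}$.
Their supports form a locally finite family and at most five of them contain any given point.
So $u=1-\prod_j(1-u_j)$ works for any $c\ge20C$.
\end{proof}

From now on $c$ denotes this constant.

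\subsection{Partitions of unity}

The next proof combines the well-ordering argument for paracompactness (cf.~\cite{R}) with the usual product construction.

\begin{lemma}\label{l:part}
Let $X$ have \pLA k and let $\{U_\al\}_{\al\in\Lambda}$ be an open covering of $X$.
Then there is a $C^k$-partition $\{\psi_{n\al}\}_{n\in\N,\al\in\Lambda}$ on $X$ such that $\overline{\suppo\psi_{n\al}}\subset U_\al$ and $\sum_\al\norm{D\psi_{n\al}}\le cn^2$ for each $n$.
\end{lemma}
\begin{proof}
Well-order $\Lambda$ and let $u_{n\al}$ be given by Lemma~\ref{l:cut} for $t=1/n$ and the set
\[
E_{n\al}=\{x\in X;\ U(x,5/n)\subset U_\al\}\setminus\bigcup_{\beta<\al}U_\beta.
\]
Then $\overline{\suppo u_{n\al}}\subset U_\al$.
For fixed $n$ the sets $E_{n\al}$ are at mutual distances at least $5/n$, so the sets $\suppo u_{n\al}$ are at mutual distances at least $1/n$.
Hence $u_n=\sum_\al u_{n\al}$ is $C^k$-smooth, $0\le u_n\le1$, and $\norm{Du_n}\le cn$.
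Put $\psi_{n\al}=u_{n\al}\prod_{m<n}(1-u_m)$.
Then $\sum_\al\norm{D\psi_{n\al}}\le\sum_{m\le n}cm\le cn^2$ and
\[
\sum_{n\le N}\sum_\al\psi_{n\al}=1-\prod_{n\le N}(1-u_n).
\]
The sets $E_{n\al}$ cover $X$, so each point has a neighbourhood on which some $u_N$ equals $1$.
There the displayed sum is $1$ and all $\psi_{n\al}$ with $n>N$ vanish.
Thus we have a $C^k$-partition.
\end{proof}

The last preliminary lemma is needed only for the Lipschitz part of Theorem~\ref{t:main}.

\begin{lemma}\label{l:global}
Let $(X,Y)$ have \pLA k, and let it have \pLA1 with constant $\cCA$.
If $F\colon X\to Y$ is $L$-Lipschitz and $P>\cCA L$, then $F$ is a uniform limit of $P$-Lipschitz mappings from $C^k(X;Y)$.
\end{lemma}
\begin{proof}
We may assume that $Y\ne\{0\}$.
Let $l\in\{1,k\}$ and suppose that $H\colon X\to Y$ is a uniform limit of $Q$-Lipschitz $C^l$-smooth mappings on each member of an open covering $\{U_\al\}$ of $X$.
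Given $\ve>0$, choose such mappings $h_{n\al}$ with $\norm{h_{n\al}-H}\le2^{-n}\ve$ on $U_\al$ and put $h=\sum\psi_{n\al}h_{n\al}$, using Lemma~\ref{l:part}.
Then $h\in C^l(X;Y)$, $\norm{h-H}\le\ve$, and \eqref{e:glue} with $T=0$, $y=H(x)$ gives $\norm{Dh}\le Q+c\ve\sum_nn^22^{-n}$.
So $H$ can be approximated on all of $X$ with any Lipschitz constant greater than $Q$.

Fix $\cCA L<P'<P$.
The case $l=1$ shows that $F$ is a uniform limit of $P'$-Lipschitz mappings $H\in C^1(X;Y)$, and it suffices to approximate these.
Let $C$ be the constant from \pLA k and choose $\de>0$ with $Q=P'+C\de<P$.
Each $x\in X$ is the centre of a ball on which $H-DH(x)$ is $\de$-Lipschitz.
Approximating this difference by \pLA k and adding $DH(x)$ back, we see that the case $l=k$ applies to $H$ with this $Q$.
\end{proof}

\section{Proof of the extension theorem}\label{sec:proof}

We begin with the substitute for Whitney's partition of unity.
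We construct partitions of $X$ with bounded slopes which become finer and finer near each point, and we use each of them only so close to $A$ that its slope is small compared with $1/d_A$.

\begin{lemma}\label{l:whitney}
Let $X$ have \pLA k, let $\emptyset\ne A\subset X$, and let $\eta>0$.
Put $d=d_A$ and $V=X\setminus\overline A$.
There is a $C^k$-partition $\Psi=\{\psi_i\}_{i\in I}$ on $V$, with non-empty sets $S_i=\suppo\psi_i$, such that
\begin{enumerate}[\upshape(i)]
\item $s_\Psi\le\eta/d$ on $V$;
\item $\inf_{S_i}d>0$ for each $i\in I$;
\item for all $a\in A$ and $\de>0$, every $S_i$ which meets a sufficiently small neighbourhood of $a$ has diameter at most $\de$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m\in\N$ let $\{\psi^m_{n\al}\}$ be given by Lemma~\ref{l:part} for the covering of $X$ by all open balls of radius $1/m$.
Replace all its members with $n>N$ by their sum $\rho^m_N=1-\sum_{n\le N}\sum_\al\psi^m_{n\al}$.
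This gives a $C^k$-partition $\Psi^m_N$ with slope at most $2cN^3$.
Put
\[
\Pi_0=\{1\},\qquad\Pi_N=\Psi^1_N\Psi^2_N\dotsm\Psi^N_N,\qquad\text{so that}\quad s_{\Pi_N}\le2cN^4.
\]

Next we divide $V$ into layers, averaging cut-off functions over many scales to make the slope small.
Fix an integer $p\ge8c/\eta$, put $t_0=\infty$, and choose $t_N>0$, $N\in\N$, with $2cN^4t_N\le\eta/2$ and $t_{N+1}\le2^{-p}t_N$.
Let $u_t$ be the function from Lemma~\ref{l:cut} for $A$ and $t$, and set
\[
\theta_0=1,\qquad\theta_N=\frac1p\sum_{j=1}^pu_{2^{-j}t_N}\quad(N\ge1),\qquad\vp_N=\theta_N-\theta_{N+1}\quad(N\ge0).
\]
We have $\theta_N=1$ where $d\le t_{N+1}$, and $\theta_N=0$ where $d\ge t_N$.
Hence $\Phi=\{\vp_N\}_{N\ge0}$ is a $C^k$-partition on $V$ and
\begin{equation}\label{e:layer}
\suppo\vp_N\subset\{t_{N+2}<d<t_N\}.
\end{equation}
If $Du_t(x)\ne0$, then $t<d(x)<2t$, and so $\norm{Du_t(x)}\le2c/d(x)$.
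For a given $x$ this happens for at most one of the values $t=2^{-j}t_N$ used above.
Therefore $s_\Phi\le2\sum_N\norm{D\theta_N}\le4c/(pd)\le\eta/(2d)$.

Let $\Psi$ consist of the non-zero products $\vp_N\pi$, where $N\ge0$ and $\pi\in\Pi_N$.
Property (ii) follows from~\eqref{e:layer}.
By \eqref{e:layer} and the choice of $t_N$ we also have $s_{\Pi_N}\le\eta/(2d)$ on $\suppo\vp_N$, so \eqref{e:product} gives~(i).

To prove (iii), fix $m\ge2/\de$.
By local finiteness there are $N_0\ge m$ and $0<r<t_{N_0+1}$ such that $\rho^m_N=0$ on $U(a,r)$ for all $N\ge N_0$.
Suppose that $\vp_N\pi$ is positive at some point of $U(a,r)$.
Then $N\ge N_0$ by~\eqref{e:layer}, so the $m$th factor of $\pi$ cannot be $\rho^m_N$.
It is thus one of the functions $\psi^m_{n\al}$, and $\diam\suppo\pi\le2/m\le\de$.
\end{proof}

The next proposition lists exactly the approximations of $f$ that the construction uses.

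\begin{proposition}\label{p:ext}
Let $X$, $Y$ be normed linear spaces and let $X$ have \pLA k.
Let $A$ be a relatively closed subset of an open set $\Om\subset X$ and let $f\colon A\to Y$ satisfy {\cW} with $G$.
Suppose that
\begin{itemize}
\item[\upshape(a)]
for all $a\in A$ and $\la>0$ there is an open neighbourhood $U$ of $a$ such that $f$ is a uniform limit on $A\cap U$ of mappings $h\in C^k(U;Y)$ with $\norm{Dh-G(a)}\le\la$ on $U$.
\end{itemize}
Then there is $g\in C^1(\Om;Y)$ which is $C^k$-smooth on $\Om\setminus A$ and satisfies $g=f$ and $Dg=G$ on $A$.
If moreover $R>P\ge0$ and
\begin{itemize}
\item[\upshape(b)]
$\norm G\le P$ on $A$, and $f$ is a uniform limit on $A$ of $P$-Lipschitz mappings from $C^k(X;Y)$,
\end{itemize}
then $g$ can be chosen to be $R$-Lipschitz.
\end{proposition}
\begin{proof}
We may assume that $A\ne\emptyset$.
Fix $0<\eta\le1$; if (b) is assumed, take it so small that $(1+3\eta)(P+2\eta)\le R$.
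Let $d$, $V$, $\psi_i$, $S_i$ be as in Lemma~\ref{l:whitney} and note that $\Om\setminus A\subset V$.

\smallskip\noindent\emph{Definition of $g$.}
For $i\in I$ put
\[
B_i=\bigcup_{z\in S_i}U(z,2d(z)),\qquad\ve_i=\min\Bigl\{\eta,\inf_{S_i}d\Bigr\}>0,
\]
and pick $a_i\in A\cap B_i$.
The set $B_i$ is open, and it contains $\overline{S_i}$ by (ii).
Call $h\in C^k(B_i;Y)$ \emph{admissible} if $\norm{h-f}\le\ve_i^2$ on $A\cap B_i$, and let
\[
\la_i=\inf\Bigl\{\sup_{B_i}\norm{Dh-G(a_i)};\ \text{$h$ is admissible}\Bigr\}\in[0,\infty],
\]
where $\inf\emptyset=\infty$.
If $\la_i\le\eta$, choose an admissible $h_i$ with
\begin{equation}\label{e:best}
\norm{Dh_i-G(a_i)}\le\la_i+\ve_i\quad\text{on $B_i$.}
\end{equation}
For the other indices choose an admissible $P$-Lipschitz $h_i$ if (b) is assumed, and put $h_i=0$ if it is not.
Define
\[
g=f\quad\text{on $A$,}\qquad g=\sum_{i\in I}\psi_ih_i\quad\text{on $V$.}
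\]
Then $g$ is $C^k$-smooth on $V$.

\smallskip\noindent\emph{The basic estimate.}
For each $x\in V$ fix $b_x\in A\cap U(x,2d(x))$.
Suppose that $x\in V$, $T\in\lin XY$, and $\mu>0$ are such that
\begin{equation}\label{e:hyp}
\text{$h_i$ is admissible, $\ve_i\le\mu$, and $\norm{Dh_i-T}\le\mu$ on $B_i$, for each $i\in I_x$.}
\end{equation}
Put $y=f(b_x)+T[x-b_x]$.
For $i\in I_x$ the segment $[b_x,x]$ lies in $B_i$ and $\ve_i\le d(x)$, so the mean value inequality gives
\[
\norm{h_i(x)-y}\le\mu\norm{x-b_x}+\norm{h_i(b_x)-f(b_x)}\le2\mu d(x)+\ve_i^2\le3\mu d(x).
\]
Taking a convex combination, and using \eqref{e:glue} with (i), we obtain
\begin{equation}\label{e:key}
\norm{g(x)-f(b_x)-T[x-b_x]}\le3\mu d(x)\qquad\text{and}\qquad\norm{Dg(x)-T}\le(1+3\eta)\mu.
\end{equation}

\smallskip\noindent\emph{Smoothness at the points of $A$.}
Let $a\in A$ and $0<\la\le\eta/2$.
Take $U$ from (a).
By {\cW} we can shrink it so that $U\subset\Om$ and, on $A\cap U$, the mapping $f-G(a)$ is $\la$-Lipschitz and $\norm{G-G(a)}\le\la$.
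Note that $U(z,2d(z))\subset U(a,3\norm{z-a})$ for $z\in V$.
So by (iii), every $x\in V$ sufficiently close to $a$ satisfies $d(x)\le\la$ and $B_i\subset U$ for all $i\in I_x$.

Consider such $x$ and $i$.
Since $\norm{G(a_i)-G(a)}\le\la$, assumption (a) gives $\la_i\le2\la\le\eta$.
Thus $h_i$ is admissible and satisfies~\eqref{e:best}.
As $\ve_i\le d(x)\le\la$, condition \eqref{e:hyp} holds with $T=G(a)$ and $\mu=4\la$.
Further, $b_x\in A\cap U$ and $\norm{b_x-a}\le3\norm{x-a}$.
Hence \eqref{e:key} yields
\begin{gather*}
\norm{g(x)-f(a)-G(a)[x-a]}\le12\la d(x)+\la\norm{b_x-a}\le15\la\norm{x-a},\\
\norm{Dg(x)-G(a)}\le16\la.
\end{gather*}
For $x\in A\cap U$ the left-hand side of the first line is at most $\la\norm{x-a}$.
Since $\la$ is arbitrarily small, $Dg(a)=G(a)$ for every $a\in A$.
The second line and the continuity of $G$ now show that $Dg$ is continuous at every $a\in A$.
So $g$ is $C^1$-smooth on $\Om$.

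\smallskip\noindent\emph{The Lipschitz constant.}
Assume (b).
Then \eqref{e:hyp} holds for every $x\in V$ with $T=0$ and $\mu=P+2\eta$.
By~\eqref{e:key},
\[
\norm{g(x)-f(b_x)}\le3\mu d(x)\quad\text{and}\quad\norm{Dg(x)}\le R\qquad\text{for $x\in V$.}
\]
The mapping $f$ is $P$-Lipschitz by (b).
Define $g$ on $\overline A$ as its continuous extension, with values in the completion of $Y$; this does not change $g$ on $\Om$.
The first inequality shows that $g$ is now continuous on $X$.
If a segment $[x,z]$ misses $\overline A$, then $\norm{g(x)-g(z)}\le R\norm{x-z}$ by the mean value inequality.
Otherwise let $x'$ and $z'$ be its first and last point in $\overline A$.
The same inequality on $[x,x']$ and $[z',z]$ gives
\[
\norm{g(x)-g(z)}\le R\norm{x-x'}+P\norm{x'-z'}+R\norm{z'-z}\le R\norm{x-z}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $Y\ne\{0\}$, so that $X$ has \pLA k.
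We verify the assumptions of Proposition~\ref{p:ext}.
Let $\cCE$ and $C$ be the constants from {\pLE} and \pLA k.
Given $a\in A$ and $\la>0$, choose $\de>0$ with $C\cCE\de\le\la$ and an open ball $U$ centred at $a$ such that $f-G(a)$ is $\de$-Lipschitz on $A\cap U$.
Extend this mapping from $A\cap U$ to $U$ by {\pLE}, approximate the extension by \pLA k, and add $G(a)$ back.
This gives (a).

For the second part choose $P$ with $\max\{\cCA\cCE L,M\}<P<R$.
Lemma~\ref{l:global}, applied to a $\cCE L$-Lipschitz extension of $f$ to $X$, gives (b).
\end{proof}

\begin{remark}
The inequality for $R$ in Theorem~\ref{t:main} has to be strict, as an example from \cite{DGP} shows.
Let $\Om=X=Y=\R$, where $\cCA=\cCE=1$, and let $A=\{0,1\}$, $f(t)=t$, $G=0$.
Every $1$-Lipschitz extension of $f$ is the identity on $[0,1]$, so it cannot have derivative $0$ at $0$.
\end{remark}

\section{Extension under other assumptions}\label{sec:other}

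The theorems of \cite{JS2} are stated for pairs $(X,Y)$ with the following property:
\begin{itemize}
\item[($*$)]
There is $C_0\ge1$ such that every $L$-Lipschitz mapping from a set $E\subset X$ into $Y$ is a uniform limit on $E$ of $C_0L$-Lipschitz mappings from $C^1(X;Y)$.
\end{itemize}
It is left open in \cite[Subsection~2.5]{JZ} whether these theorems are true, and whether ($*$) is equivalent to the conjunction of {\pLE} and \pLA1.
The equivalence was known for dual spaces $Y$ \cite[Remark~1.3(2)]{JS2}.
Both answers are positive.

\begin{corollary}\label{c:star}
Let $X$, $Y$ be Banach spaces.
\begin{enumerate}[\upshape(i)]
\item If $(X,Y)$ has property \textup{($*$)}, then the conclusions of Theorem~\ref{t:main} hold with $k=1$ and any $R>\max\{C_0L,M\}$.
\item The pair $(X,Y)$ has property \textup{($*$)} if and only if it has {\pLE} and \pLA1.
\end{enumerate}
\end{corollary}
\begin{proof}
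We may assume that $Y\ne\{0\}$.

(i) Property ($*$) with $E=U(0,1)$ gives \pLA1.
Applied to $f-G(a)$ on small neighbourhoods of $a$ in $A$ it gives (a) of Proposition~\ref{p:ext}.
Applied to $f$ it gives (b) with $P=\max\{C_0L,M\}$.

(ii) Properties {\pLE} and \pLA1 imply ($*$) by Lemma~\ref{l:global}.
It remains to deduce {\pLE} from ($*$).
Let $f$ be $L$-Lipschitz on a non-empty set $A\subset X$, where $L>0$, and let $R>P=C_0L$.
Define $g$ as in the proof of Proposition~\ref{p:ext}, but choose every $h_i$ admissible and $P$-Lipschitz.
The basic estimate and the last step of that proof then use neither $G$ nor $\Om$, and they give an $R$-Lipschitz extension of $f$ to $X$.
\end{proof}

Unless $L=M=0$, the constant $(1+C_0)(L+M)$ stated in \cite[Theorem~3.2]{JS2} is an allowed value of $R$ in Corollary~\ref{c:star}(i).

\begin{remark}
To verify (a) in the proof of Theorem~\ref{t:main} we need only the following.
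For each $a\in A$ there are $K\ge1$ and arbitrarily small open neighbourhoods $W$ of $a$ such that every $Q$-Lipschitz mapping $A\cap W\to Y$ has a $KQ$-Lipschitz extension to $W$.
(One then takes for $U$ a ball in $W$ centred at $a$.)
This is property (LLE) of \cite{JZ}.
So the first part of Theorem~\ref{t:main} holds with (LLE) in place of {\pLE}, which is \cite[Proposition~37]{JZ}.
The second part then holds whenever $f$ has a $\cCE L$-Lipschitz extension to $X$.
We do not treat the variant in \cite[Proposition~38 and Section~6]{JZ} in which Lipschitz extensions are assumed to exist only on $\Om\ne X$.
\end{remark}

\end{document}
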